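\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Hausdorff measures of SLE curves for arbitrary gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa<8$ we determine the Hausdorff measure of $SLE_\kappa$ for every gauge function. Almost surely, for all gauges at once, it is a deterministic multiple of the natural length. The multiple, which may be $0$ or $\infty$, is the critical value in an integral test.
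\end{abstract}

\section{Introduction}

Interfaces in critical planar lattice models have random fractal curves as their proved or conjectured scaling limits. Schramm \cite{Sch} found that conformal invariance and a domain Markov property leave only one parameter $\kappa$ in the law of such a curve. The result is the chordal Schramm-Loewner evolution, $SLE_\kappa$. We consider it as a curve $\gamma$ from $0$ to $\infty$ in the upper half-plane $\Half$, in the range $0<\kappa<8$ where it is not space filling. Throughout,
\[ d=1+\frac\kappa8,\qquad q=\frac2{2-d}. \]

Beffara \cite{Bf} proved that $\gamma$ has Hausdorff dimension $d$. The curve carries a $d$-dimensional measure $\mu$, its natural length. This was constructed by Lawler and Sheffield \cite{LS} and by Lawler and Zhou \cite{LZ}, and identified with Minkowski content by Lawler and Rezaei \cite{LR}. Rezaei \cite{Re} showed that the $d$-dimensional Hausdorff measure of $\gamma$ is nevertheless zero, and asked for an exact gauge. OpenAI recently constructed one \cite{OAI1}, and then proved \cite{OAI2} that
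\[ h_\kappa(r)=r^d\left(\log\log\tfrac1r\right)^{1/q} \]
is exact. Zhan \cite{Z1} showed that the Hausdorff measure with gauge $h_\kappa$ equals $C_\kappa\mu$, where the constant $C_\kappa$ arises as the ratio of the two mean measures. He noted that his proof applies to any gauge that is regularly varying of index $d$ and is known to be exact, with locally finite mean. In \cite{Z2} he used the estimates of \cite{OAI2} to bound the upper tail of $\mu$ from both sides. Here we treat every gauge, with no regularity assumption and with one exceptional null set, and we give a formula for the constant. (Arbitrary gauges have been studied in \cite{ZZ} for a different set, the level sets of planar Brownian motion.)

A \emph{gauge} is a nondecreasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=h(0+)=0$ and $h(r)>0$ for $r>0$. Its Hausdorff measure is
\[ \Haus^h(E)=\lim_{\delta\downarrow0}\ \inf\Big\{\sum_i h(\diam K_i):\ E\subset\bigcup_iK_i,\ \diam K_i\le\delta\Big\}. \]
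We call $h$ \emph{exact} if $0<\Haus^h(\gamma[s,t])<\infty$ for all $0<s<t<\infty$. The answer is expressed through one deterministic function, the upper tail of the natural length in a set of unit diameter far from the boundary:
\[ \Phi(x)=\sup\big\{\Prob\{\mu(K)>x\}:\ K\subset\Half\text{ compact},\ \diam K\le1,\ \dist(K,\R)\ge x\big\}. \]
This function is positive and nonincreasing on $[0,\infty)$. With $\inf\emptyset=\infty$, put
\begin{equation}\label{test}
\lambda(h)=\inf\left\{\lambda>0:\ \int_0^1\Phi\left(\frac{h(r)}{\lambda r^d}\right)\frac{dr}r=\infty\right\}.
\end{equation}

\begin{theorem}\label{main}
Let $0<\kappa<8$. With probability one, the following statements hold simultaneously for every gauge $h$ and every Borel set $E\subset\mathbb C$.
\begin{itemize}
\item If $\lambda(h)<\infty$, then, with the convention $0\cdot\infty=0$,
\[ \Haus^h(\gamma\cap E)=\lambda(h)\,\mu(E). \]
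\item If $\lambda(h)=\infty$ and $\mu(E)>0$, then $\gamma\cap E$ is not $\sigma$-finite for $\Haus^h$.
\end{itemize}
\end{theorem}

Which of the cases $0$, positive and finite, or $\infty$ occurs can be decided without knowing $\Phi$. Let
\[ \mathcal I_h(\lambda)=\int_0^1\exp\left\{-\left(\frac{h(r)}{\lambda r^d}\right)^q\right\}\frac{dr}r,\qquad \lambda_0(h)=\inf\{\lambda>0:\mathcal I_h(\lambda)=\infty\}, \]
\[ \Lambda_-=\liminf_{x\to\infty}\frac{-\log\Phi(x)}{x^q},\qquad \Lambda_+=\limsup_{x\to\infty}\frac{-\log\Phi(x)}{x^q}. \]
The tail bounds of \cite{OAI2,Z2} give $0<\Lambda_-\le\Lambda_+<\infty$; see Proposition \ref{tails}.

\begin{corollary}\label{cor}
For every gauge, $\Lambda_-^{1/q}\lambda_0(h)\le\lambda(h)\le\Lambda_+^{1/q}\lambda_0(h)$. Hence, almost surely, for all $h$:
\begin{itemize}
\item $\Haus^h(\gamma)=0$ if and only if $\mathcal I_h(\lambda)=\infty$ for every $\lambda>0$;
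\item $h$ is exact if and only if $\mathcal I_h(\lambda)$ is finite for some $\lambda$ and infinite for another;
\item $\gamma$ is not $\sigma$-finite for $\Haus^h$ if and only if $\mathcal I_h(\lambda)<\infty$ for every $\lambda>0$.
\end{itemize}
Moreover, the constant of \cite{Z1} is $C_\kappa=\lambda(h_\kappa)=\Lambda_-^{1/q}$.
\end{corollary}

The gauge $r^d$ falls in the first case, which is the theorem of \cite{Re}. The test cannot be replaced by a comparison with $h_\kappa$. Take any sequence with $0<r_{k+1}\le r_k/2$ and let $h=r_k^d(\log k)^{1/q}$ on $(r_{k+1},r_k]$ for $k\ge2$. The $k$th interval contributes a term comparable to $k^{-\lambda^{-q}}/\log k$ to $\mathcal I_h(\lambda)$, so $\lambda_0(h)=1$ and $h$ is exact. If $r_k$ decreases fast enough, then $\liminf h/h_\kappa=0$ and $\limsup h/h_\kappa=\infty$.

We do not have a closed formula for $\Phi$ or for $\Lambda_-$, and we leave the following open.

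\medskip
\noindent{\bf Question:} Is $\Lambda_-=\Lambda_+$?
\medskip

\noindent Theorem \ref{main} does not depend on the answer. A positive answer would reduce \eqref{test} to $\lambda(h)=C_\kappa\lambda_0(h)$ for all $h$.

\section{SLE and natural parametrization}

This section collects the known results that we use. The letters $c,C$ denote positive finite constants that may change from line to line, and $dA$ is area measure.

\subsection{The Loewner flow and the Green's function}

Let $a=2/\kappa$ and $\alpha=4a-1>0$. The curve is generated by
\[ \partial_tg_t(z)=\frac a{g_t(z)-U_t},\qquad g_0(z)=z, \]
where $U$ is a standard Brownian motion with augmented filtration $(\F_t)$; see \cite{Law1}. Let $H_t$ be the unbounded component of $\Half\setminus\gamma[0,t]$, and let $T_z$ be the time at which $z$ leaves $H_t$. For $t<T_z$ write
\[ Z_t(z)=g_t(z)-U_t,\quad Y_t=\Im Z_t,\quad S_t=\sin\arg Z_t,\quad \Upsilon_t=Y_t/|g_t'|. \]
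Then
\begin{equation}\label{flow}
\partial_t\log Y_t=-\frac a{|Z_t|^2},\qquad \partial_t\log\Upsilon_t=-\frac{2aS_t^2}{|Z_t|^2},\qquad \frac{\Upsilon_t}2\le\dist(z,\partial H_t)\le2\Upsilon_t .
\end{equation}
For real $s\ge-\log\Im z$ let
\[ \sigma_s=\sigma_s(z)=\inf\{t<T_z:\Upsilon_t(z)=e^{-s}\}. \]
This time is finite if $\gamma$ meets $B(z,e^{-s}/2)$. Conversely, if $2e^{-s}<\Im z$ and $\sigma_s<\infty$, then $\gamma[0,\sigma_s]$ meets $\overline B(z,2e^{-s})$.

The Green's function is $G(z)=\hat c\,(\Im z)^{d-2}\sin^\alpha(\arg z)$, with $\hat c$ normalized as in \cite{LR}. Put $G_t(z)=\hat c\,\Upsilon_t^{d-2}S_t^\alpha$ for $t<T_z$, and $G_t(z)=0$ otherwise. We write $G(z,w)$ for the two-point Green's function.

\begin{proposition}[\cite{LR2}]
If $|z|\le|w|$ and $\delta=|w-z|/|w|$, then
\[ G(z,w)\asymp G(z)\,G(w)\,\delta^{d-2}\,[S_0(w)\vee\delta]^{2-d-\alpha}. \]
\end{proposition}

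Since $\alpha>2-d$, this gives
\begin{align}
G(z,w)&\le C\,G(z)\,|w-z|^{d-2}, &&|z|\le|w|,\label{near}\\
G(z,w)&\le C\,G(z)\,G(w), &&|z|\le|w|/2.\label{far}
\end{align}

\subsection{Two-sided radial SLE}

The process $W_s(z)=G_{\sigma_s}(z)1\{\sigma_s<\infty\}$ is a martingale in $s$. Two-sided radial SLE through $z$ is the law $\Prob_z^*$ with density $W_s(z)/G(z)$ on $\F_{\sigma_s}$. Under this law every $\sigma_s$ is finite, $\sigma_s\uparrow T_z$, and $1/W_s$ is a supermartingale. For a stopping time $\tau$ and a nonnegative $\F_\tau$-measurable $F$,
\begin{equation}\label{tilt}
\E[F\,G_\tau(z);\tau<\infty]=G(z)\,\E_z^*[F;\tau<T_z].
\end{equation}
Let $\theta_s=\arg Z_{\sigma_s}(z)$. Given $\F_{\sigma_s}$, the map $Z_{\sigma_s}(\cdot)/Y_{\sigma_s}(z)$ sends the rest of the curve to two-sided radial SLE through $\cot\theta_s+i$. The angle is a radial Bessel process with invariant density $\varphi(\theta)=c\sin^{4a}\theta$, to which it converges uniformly in the starting point.

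\begin{proposition}[\cite{LZ,LR}]\label{mix}
There is $s_*<\infty$ such that for $v\ge s_*$ the density of $\theta_{s+v}$ under $\Prob_z^*$, given $\F_{\sigma_s}$, lies between $\varphi/2$ and $2\varphi$.
\end{proposition}

In particular $\sin^{-4a}\theta_{s+v}$ has bounded conditional mean. For $s\ge s_*-\log\Im z$ it follows that
\begin{equation}\label{onepoint}
\Prob\{\sigma_s<\infty\}=G(z)\,\E^*_z[1/W_s]\le C\,G(z)\,e^{-(2-d)s}.
\end{equation}

\begin{proposition}[{\cite[Theorem 3]{Law2}}]\label{escape}
There are $C,\beta>0$ such that for $0<\rho\le R\le\Im z$,
\[ \Prob_z^*\{\gamma\text{ leaves }B(z,R)\text{ after visiting }\overline B(z,\rho)\text{ and before }T_z\}\le C(\rho/R)^\beta. \]
\end{proposition}

Lawler states this for the curve in the unit disk from $1$ to $-1$ through $0$. To obtain the form above, we may assume that $\rho/R$ is small. Stop when $\Upsilon=e^{-s_*}R/10$, and map the remaining domain to the disk with $z\mapsto0$. By Koebe's theorems, the event forces the image curve to leave $B(0,1/2)$ after visiting $B(0,C\rho/R)$. The conditional probability of this depends only on the current angle. By Proposition \ref{mix}, the law of that angle is at most four times the law of the angle of Lawler's curve after $s_*$ units of radial time. For his curve, Koebe's theorems turn the event into one covered by his estimate.

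\subsection{Natural parametrization}

Let $\Theta_t$ be the $d$-dimensional Minkowski content of $\gamma[0,t]$. Let $\mu_t$ be the image under $\gamma$ of $d\Theta$ restricted to $[0,t]$, and let $\mu=\mu_\infty$.

\begin{proposition}[\cite{LR}]\label{natural}
The process $\Theta$ is adapted, continuous and strictly increasing. The measure $\mu$ is locally finite, has no atoms, and is carried by $\gamma\cap\Half$. In addition:
\begin{enumerate}
\item The first and second moment measures of $\mu$ have densities $G(z)$ and $G(z,w)$.
\item Let $\tau$ be a stopping time and $\psi$ an $\F_\tau$-measurable positive multiple of $Z_\tau$. Given $\F_\tau$, on $\{\tau<\infty\}$, the curve $\psi(\gamma[\tau,\infty))$ is an $SLE_\kappa$, and its natural length $\tilde\mu$ satisfies
\[ (\mu-\mu_\tau)(E)=\int_{\psi(E\cap H_\tau)}|(\psi^{-1})'|^d\,d\tilde\mu . \]
\item For compact $V\subset\Half$, almost surely
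\[ \limsup_{\rho\downarrow0}\rho^{d-2}\area\{z\in V:\dist(z,\gamma)\le\rho\}<\infty. \]
\end{enumerate}
\end{proposition}

By the first two items, $\mu-\mu_\tau$ has conditional mean $G_\tau\,dA$. With \eqref{tilt}, this gives
\begin{equation}\label{future}
\E[(\mu-\mu_\tau)(E)]=\int_EG(z)\,\Prob_z^*\{\tau<T_z\}\,dA(z).
\end{equation}

The next result is all that we need from the recent work on $h_\kappa$. Its proof in \cite{Z2} rests on the estimates of \cite{OAI2}.

\begin{proposition}[{\cite[Theorems 1.1 and 1.3]{Z2}}]\label{tails}
For every bounded Borel set $K\subset\Half$ of positive diameter, $\E\exp\{c(\mu(K)/(\diam K)^d)^q\}\le C$. For $0<r<y$ and all integers $m\ge m_0$,
\[ \Prob\{\mu(B(iy,r))\ge c\,m^{2-d}r^d\}\ge c\,(r/y)^{2-d}e^{-Cm^2}. \]
The constants depend only on $\kappa$.
\end{proposition}

Taking $r=1/2$, $y=x+1$ and $m\asymp x^{q/2}$, we get for large $x$
\begin{equation}\label{twosided}
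e^{-Cx^q}\le\Phi(x)\le e^{-cx^q}.
\end{equation}

\section{Proof of Theorem \ref{main}}

As in \cite{Re}, and as for Brownian motion \cite{CT}, we cover the curve by sets that carry an unusually large natural length. The passage from such sets to Hausdorff measure follows the density method of Rogers and Taylor \cite{RT}. Two further ingredients are needed here. A variance bound, valid in every simply connected domain, shows that a small relative change in $x$ changes $\Phi(x)$ by an exponential factor. We can therefore afford polynomial losses and still obtain the exact constant. A law of large numbers in space then gives almost sure estimates that make no reference to the gauge.

Fix a compact set $V\subset\Half$, a compact neighborhood $V'\subset\Half$ of $V$, and $\epsilon\in\{\frac1{10},\frac1{11},\dots\}$. Constants may now depend on $\epsilon$ and $V'$. Put
\[ \eta=\frac15\min\left\{\frac{d-1}2,\frac\beta{2(\alpha+1)}\right\}. \]
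Let $D(r,x)$ be the union of all open sets $O$ with $\diam O<r$ and $\mu(O)>xr^d$. The theorem follows from the next three statements, which we prove afterwards.

\begin{lemma}\label{decay}
There is $x_0$ such that $\Phi(x+y)\le Ce^{-cy}\,\Phi(x)$ for all $x\ge x_0$ and $y\ge0$.
\end{lemma}

\begin{proposition}\label{few}
Almost surely there are $C'<\infty$ and a summable sequence $(\zeta_s)_{s\in\epsilon\N}$ such that, for all large $s\in\epsilon\N$ and all $x$ above a deterministic constant,
\[ \mu\big(V\cap D(e^{-s},x)\big)\le C'\,\Phi((1-7\epsilon)x)+\zeta_s. \]
\end{proposition}

\begin{proposition}\label{cover}
Write $L=L_m=\lceil m^{q+2}\rceil$. There is $b=b(\epsilon)\in(0,1)$ such that, almost surely, the following holds for all large integers $m$. Let $I$ be any finite subset of $\epsilon\N\cap[L^2,\infty)$ whose elements differ by multiples of $L$, and suppose that $|I|\,\Phi(m)\ge L^3$. Put $n=L+\max I$. Then
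\begin{equation}\label{uncovered}
(\gamma\cap V)\setminus\bigcup_{s\in I}D\big(be^{-s},(1-3\epsilon)m\big)
\end{equation}
can be covered by at most $e^{dn-\eta L^2/2}$ sets of diameter at most $e^{-n}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Work on the event that both propositions hold for every $\epsilon$ and for a sequence of sets $V$ increasing to $\Half$. The rest of the argument is deterministic. Let $h$ be any gauge.

\medskip
\emph{Lower bound.} Suppose that the integral in \eqref{test} converges for some $\lambda$, and let $0<\lambda'<\lambda$. Choose $\epsilon$ with $e^{4\epsilon}\lambda'\le(1-7\epsilon)\lambda$, and put
\[ x_s=e^{ds}h(e^{-s-\epsilon})/\lambda',\qquad s\in\epsilon\N. \]
For $r\in[e^{-s-2\epsilon},e^{-s-\epsilon}]$ we have $h(r)/(\lambda r^d)\le(1-7\epsilon)x_s$. Hence $\sum_s\Phi((1-7\epsilon)x_s)<\infty$, and in particular $x_s\to\infty$. By Proposition \ref{few} and the Borel-Cantelli lemma for $\mu$, the sets
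\[ V_k=V\setminus\bigcup_{s\ge k}D(e^{-s},x_s) \]
increase to a subset of $V$ of full $\mu$-measure. Suppose that $K$ meets $V_k$ and that $e^{-s-\epsilon}\le\diam K<e^{-s}$ with $s\ge k$. A small open neighborhood $O$ of $K$ still has diameter less than $e^{-s}$, so
\[ \lambda'\mu(O)\le\lambda'x_se^{-ds}\le h(\diam K). \]
Summing over a cover gives $\Haus^h(\gamma\cap E\cap V_k)\ge\lambda'\mu(E\cap V_k)$. Letting $k$, $V$ and $\lambda'$ increase, we obtain
\[ \Haus^h(\gamma\cap E)\ge\lambda(h)\,\mu(E). \]
If $\lambda(h)=\infty$, this shows that every Borel subset of $\gamma$ of finite $\Haus^h$-measure is $\mu$-null. Since $\Haus^h$ is Borel regular, the second assertion of the theorem follows.

\medskip
\emph{Upper bound.} Suppose that the integral in \eqref{test} diverges for some $\lambda$, and let $\lambda'>\lambda$. Choose $\epsilon$ with $e^{-2\epsilon}(1-3\epsilon)\lambda'\ge(1+\epsilon)\lambda$. For $s\in\epsilon\N$ put $r_s=be^{-s}$, and let $m_s$ be the least integer with
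\[ h(r_s)\le\lambda'(1-3\epsilon)\,m_s\,r_s^d. \]
For $r\in[r_s,e^\epsilon r_s]$ we have $h(r)/(\lambda r^d)\ge(1+\epsilon)(m_s-1)$. Writing $I_m=\{s:m_s\le m\}$, we conclude that
\[ \sum_{m\ge1}|I_m|\,\Phi((1+\epsilon)(m-1))=\infty. \]
The sets $I_m$ increase with $m$, so whether or not one of them is infinite, infinitely many terms exceed $m^{-2}$. By Lemma \ref{decay}, $|I_m|\Phi(m)\ge e^{cm}$ for infinitely many $m$. Fix such an $m$, large. Discard the elements of $I_m$ below $L^2$, and keep the most populated of the $L/\epsilon$ classes modulo $L$. Since $L$ is polynomial in $m$, what remains contains a set $I$ to which Proposition \ref{cover} applies.

Call a compact set $K$ \emph{heavy} if $0<h(\diam K)\le\lambda'\mu(K)$. For $s\in I$, every point of $D(r_s,(1-3\epsilon)m)$ lies in a heavy set of diameter at most $r_s\le e^{-L^2}$. Let $F_\delta$ be the set of points of $\gamma\cap V$ that lie in no heavy set of diameter at most $\delta$. For large $m$, it is contained in \eqref{uncovered}. Also $h(e^{-n})\le h(r_{n-L})\le\lambda'me^{dL-dn}$. The cover in Proposition \ref{cover} therefore has $h$-sum at most $\lambda'me^{dL-\eta L^2/2}$, which tends to zero. Thus $\Haus^h(F_\delta)=0$ for every $\delta$.

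It remains to estimate the set $E_0$ of points of $\gamma\cap E\cap V$ that lie in arbitrarily small heavy sets. We use Vitali's argument, in a form that needs no doubling condition on $h$. Let $O\supset E\cap V$ be open and bounded, and let $\delta>0$. Choose disjoint heavy sets $K_1,K_2,\ldots\subset O$ of diameter at most $\delta$, each with at least half the largest diameter still available. Then
\[ \sum_ih(\diam K_i)\le\lambda'\mu(O)<\infty, \]
so $\diam K_i\to0$ if the sequence is infinite. A point of $E_0$ outside $K_1,\dots,K_k$ lies in an available heavy set $K$ disjoint from them. The first $K_i$ that meets $K$ exists, has $i>k$, and satisfies $\diam K\le2\diam K_i$. So the point is within distance $2\diam K_i$ of $K_i$. This neighborhood of $K_i$ can be covered by $100$ sets of diameter at most $\diam K_i$. We have thus covered $E_0$ with $h$-sum at most
\[ \lambda'\mu(O)+100\sum_{i>k}h(\diam K_i). \]
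Letting $k\to\infty$ and $\delta\to0$, and using outer regularity of $\mu$, we get $\Haus^h(E_0)\le\lambda'\mu(E\cap V)$.

Finally, for $s\in I$ we have $h(r_s)/r_s\le\lambda'me^{-(d-1)L^2}$. Hence $\liminf_{r\to0}h(r)/r=0$ and $\Haus^h(\R)=0$. Letting $V\uparrow\Half$ and $\lambda'\downarrow\lambda(h)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $0<\Lambda<\Lambda_-$ and $\Lambda'>\Lambda_+$, then $ce^{-\Lambda'x^q}\le\Phi(x)\le Ce^{-\Lambda x^q}$ for all $x\ge0$. Substituting this in \eqref{test} gives the bounds on $\lambda(h)$, and the three cases follow from Theorem \ref{main}.

For $h_\kappa$, put $r=e^{-s}$. The integrand of $\mathcal I_{h_\kappa}(\lambda)$ becomes $s^{-\lambda^{-q}}$, so $\lambda_0(h_\kappa)=1$ and $\lambda(h_\kappa)\ge\Lambda_-^{1/q}$. Now let $\Lambda_-<\Lambda<\lambda^q$, and choose $x_k\to\infty$ with $\Phi(x_k)\ge e^{-\Lambda x_k^q}$. Since $\Phi$ is monotone, the integral in \eqref{test} is at least $(e^{\lambda^qx_k^q}-C)e^{-\Lambda x_k^q}$ for every $k$. Hence it diverges, and $\lambda(h_\kappa)\le\Lambda_-^{1/q}$.
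\end{proof}

Both propositions rest on the following law of large numbers. A related decorrelation of distant points is used in \cite{LR} to construct Minkowski content. For $z\in V'$ and large $s$, let
\[ \sigma_s'(z)=\inf\{t\ge\sigma_s(z):|\gamma(t)-z|\ge e^{-s/2}\}. \]
Proposition \ref{escape} gives
\begin{equation}\label{exit}
\Prob_w^*\{\sigma_s'(z)<T_w\}\le Ce^{-\beta s/2},\qquad |w-z|\le e^{-s}.
\end{equation}
All random fields below are jointly measurable. Indeed, open sets may be replaced by finite unions of rational disks, and the Markov property expresses each conditional expectation as a Borel function of $z$ and the stopped curve.

\begin{lemma}\label{lln}
For $z\in V'$, let $\xi(z)$ and $\xi'(z)$ be random variables with values in $[0,1]$ that vanish on $\{\sigma_s(z)=\infty\}$. Suppose that $\xi'(z)$ is $\F_{\sigma'_s(z)}$-measurable. Then, for large $s$,
\[ \E\left|\int_{V'}\big(\xi(z)-\E[\xi(z)\mid\F_{\sigma_s(z)}]\big)\,dA(z)\right|\le Ce^{-(2-d+5\eta)s}+2\int_{V'}\E|\xi-\xi'|\,dA. \]
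\end{lemma}

\begin{proof}
The last term accounts for replacing $\xi$ by $\xi'$. Let $\Delta(z)=\xi'(z)-\E[\xi'(z)\mid\F_{\sigma_s(z)}]$. By martingale representation, $\Delta(z)$ is a stochastic integral against $U$ over the interval $(\sigma_s(z),\sigma_s'(z))$. During this interval the curve is in $B(z,e^{-s/2})$. If $|z-w|\ge2e^{-s/2}$, the intervals for $z$ and $w$ are disjoint, and so $\E[\Delta(z)\Delta(w)]=0$. By \eqref{onepoint}, $\E[\Delta(z)^2]\le Ce^{-(2-d)s}$. Therefore
\[ \E\Big[\Big(\int_{V'}\Delta\,dA\Big)^2\Big]\le Ce^{-s}e^{-(2-d)s}. \]
The lemma follows because $(3-d)/2=(2-d)+(d-1)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
Let $r=e^{-s}$ and
\[ M(z)=r^{-d}\sup\{\mu(O):O\subset B(z,2r)\text{ open},\ \diam O<r\}. \]
Take an integer $j$ with $j_0\le j\le s^2$, where $j_0$ is a large constant, and define $n$ by $e^{-n}=2jr$. We first claim that
\begin{equation}\label{cond}
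\Prob\{M(z)>j\mid\F_{\sigma_n(z)}\}\le C\,\Phi((1-6\epsilon)j)\,1\{\sigma_n(z)<\infty\}.
\end{equation}
If $\sigma_n=\infty$, then $M(z)=0$. Using squares of side $\epsilon/3$, we find a finite family of compact sets $K\subset B(0,3)$, of diameter at most $1+\epsilon$, such that each $O$ above lies in some $z+rK$. On $\{\sigma_n<\infty\}$ the disk $B(z,jr)$ is contained in $H_{\sigma_n}$. Let $\psi$ be the positive multiple of $Z_{\sigma_n}$ with $r|\psi'(z)|=(1+\epsilon)^{-2}$. For $j_0$ large, the distortion theorem gives
\[ (1+\epsilon)^{-3}\le r|\psi'|\le(1+\epsilon)^{-1}\quad\text{on }B(z,3r). \]
Also $\Im\psi(z)=2j(1+\epsilon)^{-2}$. Thus $\psi(z+rK)$ has diameter at most $1$ and distance at least $j$ from $\R$. If $\mu(z+rK)>jr^d$, then by Proposition \ref{natural} this image has $\tilde\mu$-measure greater than $(1+\epsilon)^{-3d}j\ge(1-6\epsilon)j$. A union bound over $K$ proves \eqref{cond}.

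Let $\xi(z)=\min\{1,(M(z)-j)_+\}$, and define $\xi'(z)$ in the same way from $\mu_{\sigma_n'(z)}$. By \eqref{future} and \eqref{exit},
\[ \E|\xi-\xi'|\le r^{-d}\,\E\big[(\mu-\mu_{\sigma_n'})(B(z,2r))\big]\le Cr^{2-d}e^{-\beta n/2}. \]
Since $e^{-n}\le2s^2r$, the right side of Lemma \ref{lln} at scale $n$ is at most $Cr^{2-d+4\eta}$. By Markov's inequality and the Borel-Cantelli lemma, almost surely the integral in that lemma is at most $r^{2-d+\eta}$ for all large $s\in\epsilon\N$ and all $j\in[j_0,s^2]$. By Proposition \ref{natural}, the set $\{z\in V':\sigma_n(z)<\infty\}$ has area at most $C'jr^{2-d}$ with a finite random $C'$. Hence \eqref{cond} yields
\begin{equation}\label{areabound}
\area\{z\in V':M(z)>j+1\}\le C'r^{2-d}\big[j\,\Phi((1-6\epsilon)j)+r^\eta\big].
\end{equation}

If $B(z,r)$ meets $D(r,x)$, then $M(z)>x$. Moreover $\mu(B(z,r))\le Cr^dM(z)$. By Fubini's theorem,
\[ \mu(V\cap D(r,x))\le Cr^{d-2}\int_{V'}M\,1\{M>x\}\,dA. \]
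By \eqref{areabound} and Lemma \ref{decay}, the points with $M\le s^2$ contribute at most
\[ C'\sum_{j\ge x-2}j^2\,\Phi((1-6\epsilon)j)+C's^4r^\eta\le C'\,\Phi((1-7\epsilon)x)+C's^4r^\eta . \]
Here we used that $(1-6\epsilon)j\ge(1-7\epsilon)x+\epsilon j-2$ for $j\ge x-2$.

Finally, \eqref{near} gives $\E[M(z)^2]\le Cr^{2-d}$. The quantity $r^{d-2}\int_{V'}M1\{M>s^2\}\,dA$, which does not depend on $x$, therefore has mean at most $Cs^{-2}$. It is almost surely summable over $s\in\epsilon\N$, and this completes the proof.
\end{proof}

For Proposition \ref{cover} we need to know that a curve approaching $z$ builds a set of large natural length around $z$ with probability of order $\Phi(m)$, whatever its past.

\begin{lemma}\label{build}
There are $b_0\in(0,1/2)$ and $c>0$, depending only on $\kappa$ and $\epsilon$, such that the following holds for all large $m$. For $z\in\Half$ and $s\ge-\log\Im z$, let $A_s(z)$ be the event that $\sigma_{s+L}(z)<\infty$ and that some open set $O\ni z$ satisfies
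\[ \diam O<b_0e^{-s},\qquad \mu_{\sigma_{s+L}(z)}(O)>(1-\epsilon)\,m\,(b_0e^{-s})^d. \]
Then $\Prob_z^*\{A_s(z)\mid\F_{\sigma_s(z)}\}\ge c\,\Phi(m)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{cover}]
Take $b=(1+\epsilon)b_0$. For the moment let $m$ and $I$ be deterministic, and let $s$ run through the elements of the class of $I$ modulo $L$ that are at least $L^2$. Let $J_s(z)$ be the indicator that $A_{s'}(z)$ fails for all $s'\in I$ with $s'<s$. It is $\F_{\sigma_s(z)}$-measurable. Put
\[ N_s=\int_{V'}W_sJ_s\,dA. \]
Changing measure to $\Prob_z^*$, and using Lemma \ref{build} and Proposition \ref{mix}, we get
\begin{align*}
\E[W_{s+L}J_{s+L}\mid\F_{\sigma_s}]&\le\big(1-c\,\Phi(m)1\{s\in I\}\big)\,W_sJ_s,\\
\E[J_s1\{\sigma_{s+L}<\infty\}\mid\F_{\sigma_s}]&\le Ce^{-(2-d)s}\,W_sJ_s.
\end{align*}
We apply Lemma \ref{lln} twice, to
\[ \xi=\hat c^{\,-1}e^{-(2-d)(s+L)}W_{s+L}J_{s+L}\qquad\text{and to}\qquad\xi=J_s1\{\sigma_{s+L}<\infty\}, \]
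each time with $\xi'=\xi\,1\{\sigma_{s+L}\le\sigma'_s\}$. H\"older's inequality with exponent $1+1/\alpha$, Proposition \ref{mix} and \eqref{exit} give
\begin{align*}
\E|\xi-\xi'|&\le\Prob\{\sigma_s'<\sigma_{s+L}<\infty\}=G(z)\,\E_z^*[1/W_{s+L};\,\sigma'_s<\sigma_{s+L}]\\
&\le Ce^{-(2-d)s}\,\Prob_z^*\{\sigma_s'<T_z\}^{1/(\alpha+1)}\le Ce^{-(2-d+5\eta)s}.
\end{align*}
So, outside an event of probability $Ce^{-2\eta s}$, both integrals in Lemma \ref{lln} are at most $e^{-(2-d+2\eta)s}$. For large $m$ we have $\hat c\,e^{(2-d)L}\le e^{\eta s}$, because $s\ge L^2$. Outside that event, then,
\begin{align}
N_{s+L}&\le\big(1-c\,\Phi(m)1\{s\in I\}\big)N_s+e^{-\eta s},\label{step}\\
\area\{z\in V':J_s(z)=1,\ \sigma_{s+L}(z)<\infty\}&\le Ce^{-(2-d)s}(N_s+e^{-\eta s}).\label{last}
\end{align}

For given $m$ and $s$, these two inequalities involve $I$ only through $I\cap[0,s]$, for which there are at most $2^{s/L}$ possibilities. Since
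\[ \sum_{m\text{ large}}\ \sum_{s\in\epsilon\N,\ s\ge L_m^2}2^{s/L_m}e^{-2\eta s}<\infty, \]
almost surely \eqref{step} and \eqref{last} hold for all large $m$, all $I$ and all $s$.

The first value of $s$ is less than $L^2+L$, and there $N_s\le Ce^{2L^2}$. Iterating \eqref{step} and using $|I|\Phi(m)\ge L^3$, we obtain
\[ N_n\le Ce^{2L^2-cL^3}+Ce^{-\eta L^2}\le Ce^{-\eta L^2}. \]
Let $w$ belong to \eqref{uncovered}, and let $|z-w|<e^{-n-L}/2$. Then $\sigma_{n+L}(z)<\infty$. We also have $J_n(z)=1$. Otherwise $A_s(z)$ would occur for some $s\in I$, with a set $O$. The open set $O\cup B(z,\epsilon b_0e^{-s}/2)$ would contain $w$, have diameter less than $be^{-s}$, and have measure greater than $(1-3\epsilon)m(be^{-s})^d$. This contradicts the choice of $w$.

By \eqref{last} with $s=n$, an $e^{-n-L}$-separated subset of \eqref{uncovered} therefore has at most $Ce^{dn+2L-\eta L^2}$ points. The disks of radius $e^{-n-L}$ about the points of a maximal such subset form the required cover.
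\end{proof}

\begin{proof}[Proof of Lemma \ref{build}]
Choose a compact set $K$ with $\diam K\le1$, $\dist(K,\R)\ge m$ and $\Prob\{\mu(K)>m\}\ge\Phi(m)/2$. We first find a point of $K$ that the curve approaches closely only after most of this length has been collected. Let $\tau_1$ and $\tau_2$ be the first times at which $\mu_t(K)$ equals $m-2$ and $m-1$. By \eqref{future},
\[ \frac{\Phi(m)}2\le\E[(\mu-\mu_{\tau_2})(K)]=\int_KG(z)\,\Prob_z^*\{\tau_2<T_z\}\,dA(z). \]
Put $\ell=m^{q+1}$ and $\rho=e^{-\ell/2}$. If $\tau_2<T_z$, then at least one of the following occurs:
\begin{enumerate}
\item $\tau_1\le\sigma_\ell(z)$;
\item the curve leaves $B(z,\rho)$ during $[\sigma_\ell(z),T_z)$;
\item $\tau_2<T_z$ and $\mu_{\tau_2}(B(z,\rho))\ge1$.
\end{enumerate}
Since $\int_KG\,dA\le C$, Proposition \ref{escape} shows that the second event contributes at most $Ce^{-\beta\ell/2}$ to the integral. By \eqref{tilt} and \eqref{near}, the third contributes
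\[ \E\int_K1\{\mu_{\tau_2}(B(z,\rho))\ge1\}\,(\mu-\mu_{\tau_2})(dz)\le\E\int_K\mu(B(z,\rho))\,\mu(dz)\le C\rho^d. \]
Both bounds are $o(\Phi(m))$ by \eqref{twosided}. Hence there is $z_0\in K$ with
\begin{equation}\label{late}
\Prob_{z_0}^*\{\mu_{\sigma_\ell(z_0)}(K)\ge m-2\}\ge c\,\Phi(m).
\end{equation}

We now move this event to an arbitrary point and scale. Fix $\delta\in(0,1/10)$ with $(1+\delta)^{-10}>1-\epsilon$. Choose $k\ge2$ so large that the derivative of any univalent function on a disk of radius $R$ changes in modulus by a factor of at most $1+\delta$ on the concentric disk of radius $4e^{-k}R$. Let $f(\theta)$ be the probability, for two-sided radial SLE through $z_\theta=\cot\theta+i$, that some open set $O\ni z_\theta$ satisfies
\[ \diam O<(1+\delta)^2e^{-k},\qquad \mu_{\sigma_{k+\ell}(z_\theta)}(O)\ge(1+\delta)^{-d}(m-2)e^{-kd}. \]

Under $\Prob_{z_0}^*$, stop at time $\sigma_{-k}(z_0)$ and apply the map $Z(\cdot)/Y(z_0)$. This map is univalent on $B(z_0,e^k/2)$, and its derivative at $z_0$ has modulus $e^{-k}$. On the event in \eqref{late}, the image of a small open neighborhood of $K$ is a set $O$ as above. For $\log m\ge k+s_*$, Proposition \ref{mix} gives
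\[ c\,\Phi(m)\le\E_{z_0}^*[f(\theta_{-k})]\le2\int_0^\pi f\varphi\,d\theta. \]

Under $\Prob_z^*$, stop instead at time $\sigma_{s+s_*}(z)$ and apply $Z(\cdot)/Y(z)$. Given $\F_{\sigma_s}$, the image curve produces such a set $O$ with probability at least $\frac12\int f\varphi\,d\theta$, again by Proposition \ref{mix}. The inverse map is univalent on $B(z_\theta,1)$, and its derivative at the center has modulus $e^{-s-s_*}$. Put $b_0=(1+\delta)^3e^{-k-s_*}$. The preimage of $O$ contains $z$ and has diameter less than $b_0e^{-s}$. By time $\sigma_{s+s_*+k+\ell}$ it carries natural length at least
\[ (1+\delta)^{-5d}(m-2)(b_0e^{-s})^d. \]
For large $m$ this exceeds $(1-\epsilon)m(b_0e^{-s})^d$, and $s_*+k+\ell\le L$. So $A_s(z)$ occurs.
\end{proof}

It remains to prove Lemma \ref{decay}. The mean natural length in a set of unit area can be arbitrarily large in a rough domain, since the curve may be forced through a long thin channel. Its variance, however, is bounded.

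\begin{lemma}\label{variance}
Let $\phi$ be a conformal map from $\Half$ into $\mathbb C$, let $K$ be a Borel set, and let $X=\int_{\phi^{-1}(K)}|\phi'|^d\,d\mu$. If $\E X<\infty$, then $\Var X\le C_0\area(K)^d$, where $C_0$ depends only on $\kappa$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{decay}]
We use the stopping argument behind the John-Nirenberg inequality. Let $y_0=2\sqrt{C_0}$ and $x\ge x_0=\max\{1,\hat c\}$. Let $K$ be admissible in the definition of $\Phi(x+2y_0)$. Then $K$ is also admissible for $\Phi(x)$, it has area at most $1$, and $X=\mu(K)$ has mean at most $x$.

The martingale $\E[X\mid\F_t]$ is continuous and converges to $X$. Let $\tau$ be the first time it equals $x+y_0$. On $\{\tau<\infty\}$, Proposition \ref{natural} and Lemma \ref{variance} with $\phi=Z_\tau^{-1}$ give $\Var(X\mid\F_\tau)\le C_0$. By Chebyshev's inequality,
\[ \Prob\{X>x+2y_0\}\le\tfrac14\Prob\{\tau<\infty\},\qquad \Prob\{X>x\}\ge\tfrac34\Prob\{\tau<\infty\}. \]
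Thus $\Phi(x+2y_0)\le\Phi(x)/3$, and iteration gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{variance}]
We may assume that $K$ has finite area. Let $f=|\phi'|^d1_{\phi^{-1}(K)}$, and for $j\in\mathbb Z$ put
\[ R_j=\{z\in\Half:2^j\le|z|<2^{j+1}\},\qquad X_j=\int_{R_j}f\,d\mu,\qquad v_j=\area(K\cap\phi(R_j))^{d/2}. \]
Then $v_j$ is the $L^{2/d}$ norm of $f1_{R_j}$, and the exponent conjugate to $2/d$ is $q$. We have $G^q=\hat c^{\,q}|z|^{-2}S_0^{\alpha q-2}$ with $\alpha q=16/\kappa>2$. Writing $\Gamma(z)=1+\log(1/S_0(z))$, we get from H\"older's inequality
\begin{equation}\label{mean}
\E X_j\le\int_{R_j}fG\,\Gamma\,dA\le Cv_j.
\end{equation}

Next we claim that
\[ \int_{R_j}f(w)|w-z|^{d-2}\,dA(w)\le Cv_j\Gamma(z),\qquad z\in R_j. \]
On $\{|w-z|>\Im z/2\}$ this is H\"older's inequality again, because $(d-2)q=-2$. On $\{|w-z|\le\Im z/2\}$, the distortion theorem gives $|\phi(w)-\phi(z)|\le C|\phi'(w)||w-z|$. After a change of variables, this part of the integral is at most
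\[ C\int_{K\cap\phi(R_j)}|\zeta-\phi(z)|^{d-2}\,dA(\zeta)\le Cv_j, \]
since among sets of a given area the last integral is largest for a disk about $\phi(z)$. This proves the claim. Together with \eqref{near} and \eqref{mean}, it gives
\begin{equation}\label{second}
\E[X_j^2]\le Cv_j^2.
\end{equation}

Now suppose that $k-j$ exceeds a large constant. Let $\rho=2^{(j+k)/2}$, and let $\tau$ be the first time that $|\gamma|=\rho$. Then $|Z_\tau(w)-w|\le C\rho$ on $H_\tau$ by \cite[Section 3.4]{Law1}. By Schwarz reflection and Cauchy's estimate, for $w\in R_k$ the quantities $Z_\tau'(w)$, $Z_\tau(w)/w$ and $Y_\tau(w)/\Im w$ are all $1+O(\rho2^{-k})$. The same then holds for $G_\tau(w)/G(w)$, so
\[ \E[X_k\mid\F_\tau]\le(1+C\rho2^{-k})\,\E X_k. \]
Write $X_j=X_j^-+X_j^+$ for the parts collected before and after $\tau$. For $z\in R_j\cap H_\tau$ and $w\in R_k$ we have $|Z_\tau(z)|\le|Z_\tau(w)|/2$. Hence \eqref{far}, applied to the image curve, gives
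\[ \E[X_j^+X_k\mid\F_\tau]\le C\,\E[X_j^+\mid\F_\tau]\,\E[X_k\mid\F_\tau]. \]
By \eqref{future} and Lemma \ref{radius} below, $\E X_j^+\le C(2^j/\rho)^\alpha\,\E X_j$. Combining these three bounds with \eqref{mean}, we find
\[ \Cov(X_j,X_k)\le C\big(\rho2^{-k}+(2^j/\rho)^\alpha\big)\,\E X_j\,\E X_k\le C2^{-c(k-j)}v_jv_k. \]
By \eqref{second}, the final bound also holds when $k-j$ is bounded. Every finite sum of the $X_j$ therefore has variance at most
\[ C\sum_jv_j^2\le C\Big(\sum_jv_j^{2/d}\Big)^d\le C\area(K)^d. \]
These sums converge to $X$ almost surely and in mean, so Fatou's lemma finishes the proof.
\end{proof}

The last estimate needed is uniform in the argument of $z$.

\begin{lemma}\label{radius}
For $z\in\Half$ and $\rho>0$,
\[ \Prob_z^*\{|\gamma(t)|\ge\rho\text{ for some }t<T_z\}\le C(|z|/\rho)^\alpha. \]
\end{lemma}

\begin{proof}
Let $y=\Im z$ and $0<\delta\le S_0$. Let $S(v)$ be the value of $S_t$ at the time when $\Upsilon_t=ye^{-v}$. We have $\E_z^*[S(v)^{-\alpha}]\le CS_0^{-\alpha}$ for all $v\ge0$. For $v\le s_*$ this holds because $1/W_s$ is a supermartingale, and for $v\ge s_*$ it follows from Proposition \ref{mix}. The maximal inequality for the same supermartingale gives, for each integer $n\ge0$,
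\[ \Prob_z^*\Big\{\min_{n\le v\le n+1}S(v)\le\delta e^{-n/4}\Big\}\le Ce^{-\alpha n/4}(\delta/S_0)^\alpha. \]
So, outside an event of probability $C(\delta/S_0)^\alpha$, we have $S(v)\ge\delta e^{-v/4}$ for all $v$.

By \eqref{flow}, $Y_t/y\le(\Upsilon_t/y)^{1/2}$. Outside the exceptional event, therefore, $S_t\ge\delta(Y_t/y)^{1/2}$ for all $t<T_z$. The Loewner equation gives
\[ |Z_t|=\frac{Y_t}{S_t},\qquad a\,dt=-\frac{Y_t\,dY_t}{S_t^2},\qquad |dg_t(z)|=-\frac{dY_t}{S_t}. \]
Integrating, we obtain $|Z_t|\le y/\delta$, $aT_z\le y^2/\delta^2$ and $|g_t(z)-z|\le2y/\delta$. Since $|z|\le y/\delta$, it follows that $|U_t|\le4y/\delta$. The radius of a Loewner hull at time $t$ is at most $C(\sqrt t+\max_{[0,t]}|U|)$ by \cite[Section 4.1]{Law1}. Hence $|\gamma(t)|\le C_1y/\delta$ for $t<T_z$.

Now take $\delta=2C_1y/\rho$, so that $\delta/S_0=2C_1|z|/\rho$. If this ratio exceeds $1$, the lemma is trivial. Otherwise it follows from the above.
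\end{proof}

\end{document}
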